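# How often can an inverse Miura map be applied? Exact lengths of the chains of modified integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida's method turns an eigenfunction of an ultralocal Lax representation into a modified integrable system with one parameter. We extend it to eigenfunctions at $n$ distinct spectral values, with no condition on the gauge or on the differential order of the Miura map. For three two-component systems we determine exactly how far this can go. An $n$-point modification exists if and only if $n\le4$ for the nonlinear Schrödinger (NLS) system, $n\le5$ for the Zakharov–Ito system, and $n\le6$ for the Jaulent–Miodek (Kaup–Boussinesq) system. The modified variables are given in every case. Those of the sixth modified Jaulent–Miodek system are a branch point of a curve of genus three and a sum of Abelian integrals on that curve.

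## 1 Introduction

Miura's transformation [1] is the Riccati form of the spectral problem of the KdV equation. Tsuchida [2] turned this observation into a general method of producing modified systems. Consider the scalar NLS system

$$iQ_t+Q_{xx}-2Q^2R=0,\qquad iR_t-R_{xx}+2QR^2=0. \tag{1.1}$$

The ratio $p$ of the two components of an eigenfunction satisfies

$$\begin{aligned}
p_x&=R+2i\zeta p-Qp^2,\\
p_t&=2\zeta R-iR_x+(4i\zeta^2+2iQR)p-(2\zeta Q+iQ_x)p^2 .
\end{aligned}\tag{1.2}$$

The first equation expresses $R$ through $Q$ and $p$, so $(Q,p)$ obeys a closed system. To repeat the step, the method of [2] needs a gauge in which the new spectral problem is ultralocal. It is remarked there that the process generally stops after some number $j_{\max}$ of steps. This number is not determined, nor is it shown that a better gauge or better variables could not continue the chain.

The gauge problem disappears if all the eigenfunctions are introduced at once. For example, solutions $p_1,p_2$ of (1.2) at $\zeta_1,\zeta_2$ give

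$$Q=\frac{2i(\zeta_1p_1-\zeta_2p_2)-(p_1-p_2)_x}{p_1^2-p_2^2},\qquad R=p_{1,x}-2i\zeta_1p_1+Qp_1^2 .$$

For $n$ eigenfunctions, we need two functions whose $x$-derivatives express $Q,R,p_1,\dots,p_n$. We call such a pair an *$n$-point modification*; the precise definition is in section 2.

We solve this problem for (1.1) and for the other two-component PDEs in $1+1$ dimensions taken as starting points in [2]. These are the Zakharov–Ito system

$$q_t=q_{xxx}-6qq_x+4r_x,\qquad r_t=-4q_xr-2qr_x, \tag{1.3}$$

and the Jaulent–Miodek system, a form of the Kaup–Boussinesq system,

$$q_t=r_{xxx}+2q_xr+4qr_x,\qquad r_t=4q_x+6rr_x. \tag{1.4}$$

**Theorem 1.1.** *Let $\zeta_1,\dots,\zeta_n$ be any distinct complex numbers, nonzero in the case of (1.3). An $n$-point modification exists if and only if $n\le j_{\max}$, where*

$$j_{\max}=\begin{cases}4&\text{for the NLS system},\\5&\text{for the Zakharov–Ito system},\\6&\text{for the Jaulent–Miodek system}.\end{cases}$$

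The scalar analogue is known. Drinfeld and Sokolov [3] obtained modifications of KdV from homogeneous spaces. Miura maps onto KdV have order at most three; see Igonin [4] and the references there. For systems, [4] gives a sufficient condition only. Related constructions for lattices appear in [5].

Borisov and Zykov [6] generated successive modifications from dressing chains. For the Kaup–Boussinesq system, the longest chain that we have found in the literature ends with a thrice-modified system [7, 8]. Antonowicz and Fordy [9] gave $N$ modifications for Schrödinger operators with $N$ potentials. The lists of [10] also contain multiparameter systems of NLS type, and the lower members of our chains may well be equivalent to known systems. Our contribution is the construction of the full chains, including the sixth Jaulent–Miodek modification, and the proof that they cannot be extended at any differential order.

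Section 2 describes the method. Section 3 constructs the modifications, and section 4 proves that the chains end. Section 5 contains concluding remarks. Two propositions needed in section 4 are proved in the appendices.

## 2 Method: from several eigenfunctions to a Miura map

All functions are holomorphic, depend on finitely many variables, and do not contain $x$ or $t$ explicitly. We work near generic points and shrink domains when necessary.

Take an evolution system for $(q_1,q_2)$ with a $2\times2$ Lax representation in any gauge. Let $p_j$ be the ratio of the components of an eigenfunction at $\zeta_j$. Denote by $\mathcal E_n$ the space with coordinates $p_1,\dots,p_n$ and $\partial_x^kq_a$, $k\ge0$. The system and the Riccati equations define commuting total derivatives $D=D_x$ and $D_t$ on it.

**Definition.** An *$n$-point modification* is a pair $y=(y_1,y_2)$ of functions on an open subset of $\mathcal E_n$ such that all $q_a$ and $p_j$ are functions of finitely many $D^ky$.

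The $D^ky_a$ are then coordinates on $\mathcal E_n$. Indeed, one relation among them would, after differentiation, leave at most $K+O(1)$ independent functions with $k\le K$. But these functions must express $2K-O(1)$ independent derivatives of $q_1,q_2$.

Consequently $D_ty=F(y,Dy,\dots)$ is a closed system, and the expressions for $q_1,q_2$ form a Miura map. The modified system inherits the Lax representation and the commuting flows. If modifications exist for both $n-1$ and $n$, the variables of the former are differential functions of those of the latter. The modifications therefore form a chain.

Any $n$ steps of the method of [2] at distinct spectral values give an $n$-point modification. This is because a change of gauge between two steps only subjects the next ratio to a Möbius transformation, with coefficients depending on the variables already present.

In control theory, the defining property of $y$ is called flatness [11], and we borrow some terms from that subject. A *state* is a tuple $X$ of functions on $\mathcal E_n$ such that

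$$DX=f(X)+u\,g_1(X)+v\,g_2(X), \tag{2.1}$$

where $g_1,g_2$ are independent vector fields and $X,D^ku,D^kv$ $(k\ge0)$ are coordinates on $\mathcal E_n$. Put

$$G=\langle g_1,g_2\rangle,\qquad G_1=G+\langle[g_1,g_2]\rangle ,$$

where angle brackets denote the span over functions. The state is *regular* if $G_1\ne G$ and $[f,G]\not\subset G_1$.

We write $p=(p_1,\dots,p_n)$ and $\lambda=(\lambda_1,\dots,\lambda_n)$, where the $\lambda_j$ are distinct constants, and multiply vectors componentwise. A vector $a(\lambda,p)$ is identified with the field $\sum_ja(\lambda_j,p_j)\partial/\partial p_j$, so that $[a,b]=ab_p-ba_p$.

**Lemma 2.1.** *If $\sum d_k\le n$, the vectors $\lambda^ip^k$ with $0\le i<d_k$ are independent for generic $p$. If all $\lambda_j\ne0$, each range of $i$ may be shifted.*

**Proof.** We may assume $\sum d_k=n$. In the determinant, take a monomial in which $d_k$ of the $p_j$ have exponent $k$. Its coefficient is, up to a nonzero factor, a product of Vandermonde determinants. ∎

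The next lemma is a familiar type of sufficient condition for flatness (cf. [12]).

**Lemma 2.2.** *Let $X$ be a four-dimensional state with $G_1\ne G$. Let $y_1,y_2,y_3$ be independent first integrals of a nonzero field $W\in G$. If $y_3$ is a function of $y_1,y_2,Dy_1,Dy_2$, then $(y_1,y_2)$ is a modification.*

**Proof.** Put $Y=(y_1,y_2,y_3)$ and take coordinates $(Y,\sigma)$ with $W=\partial_\sigma$. Write $DX=f+uW+cg$, so that $DY=fY+c\,gY$. The derivatives of this expression in $\sigma$ and $c$ are $\partial_\sigma(fY)+c\,\partial_\sigma(gY)$ and $gY$. They are independent for generic $c$, because $[W,g]\notin G$. Hence $X$ is a function of $Y$ and $DY$. ∎

## 3 The modified systems

### 3.1 The NLS system

With $\lambda=2i\zeta$, $u=R$ and $v=-Q$, the spatial part of (1.2) is

$$Dp=\lambda p+u+vp^2. \tag{3.1}$$

For $n\ge2$, $p$ is a state with $g_1=1$ and $g_2=p^2$. The cases $n=1,2$ were given in the introduction. Putting $b=p_1$, $z=p-b$ and $\hat\lambda=\lambda-\lambda_1$, we obtain

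$$Dz=\lambda z+b\hat\lambda+2vb\,z+vz^2. \tag{3.2}$$

For $n=3$, these equations determine $b$ and $v$: their Jacobian at $b=v=0$ is $\hat\lambda_2z_3^2-\hat\lambda_3z_2^2\neq0$. So $(z_2,z_3)$ is a modification.

For $n=4$, let $y_1$ be the cross-ratio of the $p_j$, so that $\ker dy_1=\langle1,p,p^2\rangle$. Put $m_k=dy_1(\lambda p^k)$, and let $\kappa_\pm$ be the roots of $m_0\kappa^2-2m_1\kappa+m_2$.

These roots are generically distinct. A double root $\kappa$ would give $\lambda,\lambda\hat p\in\langle1,\hat p,\hat p^2\rangle$ for $\hat p=1/(p-\kappa)$. Then $\lambda$ would be affine in $\hat p$, and $p$ would have the same cross-ratio as $\lambda$.

The brackets give $g_1m_k=km_{k-1}$ and $g_2m_k=(k-2)m_{k+1}$. Hence $g_1\kappa_\pm=1$ and $g_2\kappa_\pm=\kappa_\pm^2$. The field $W=\kappa_+\kappa_-g_1+g_2$ thus satisfies $W\log\kappa_\pm=\kappa_++\kappa_-$. It annihilates $y_1$, $y_3=m_1=Dy_1$ and

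$$y_2=\log\frac{p_1-\kappa_+}{p_1-\kappa_-}-\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-}\log\kappa_+ . \tag{3.3}$$

These three functions are independent. The field $(p-\kappa_+)(p-\kappa_-)$ annihilates $y_1,y_3$ but not $y_2$, while $g_1$ annihilates $y_1$ but not $y_3$. By Lemma 2.2, $(y_1,y_2)$ is a four-point modification.

### 3.2 The Zakharov–Ito system

The Lax representations of (1.3) and (1.4) are scalar equations of second order [2]. For $\phi=\psi_x/\psi$, their spatial parts both take the form

$$D\phi=-\phi^2+U\pm(q+r\mu), \tag{3.4}$$

with the following data.

| System | $\mu$ | $U$ | Sign | $\phi_t$ |
|---|---|---|---|---|
| (1.3) | $1/\zeta$ | $\mu^{-1}$ | $+$ | $[(4\zeta-2q)\phi+q_x]_x$ |
| (1.4) | $\zeta$ | $\mu^2$ | $-$ | $[(4\zeta+2r)\phi-r_x]_x$ |

The construction below applies to both. For $n=1$ take $(\phi_1,r)$, and for $n=2$ take $(\phi_1,\phi_2)$. For larger $n$ it suffices to express $\phi$, since (3.4) then gives $q$ and $r$.

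For a vector $h$, let $h^\circ\equiv h \bmod\langle1,\mu\rangle$ be the vector with $h_1^\circ=h_2^\circ=0$. Writing $\phi=a+b\mu+\phi^\circ$, we have

$$D\phi^\circ=-(\phi^\circ)^2-2(a+b\mu)\phi^\circ-(b^2\mu^2-U)^\circ . \tag{3.5}$$

For $n=3$ this gives $a$, so $(b,\phi_3^\circ)$ is a modification. For $n=4$ it gives $a$ and $b$, the Jacobian at $b=0$ being $4\phi_3^\circ\phi_4^\circ(\mu_4-\mu_3)$. So $(\phi_3^\circ,\phi_4^\circ)$ is a modification.

For $n\ge5$, write $\phi^\circ=\rho z$ with $z_3=1$. Then (3.5) becomes

$$Dz\equiv-h \bmod\langle1,\mu,z\rangle,\qquad 2a=-\frac{D\rho}{\rho}-h_3^\circ,\qquad h=\rho z^2+2b\mu z+\frac{b^2\mu^2-U}{\rho}. \tag{3.6}$$

Let $n=5$ and $z=(0,0,1,y_1,y_2)$. For any vector $e$, put $\{e\}_k=e_{k+3}^\circ-y_ke_3^\circ$, $k=1,2$. The first relation in (3.6) reads $y_x=-\{h\}$, a pair of algebraic equations for $\rho$ and $b$.

As $\rho\to\infty$, their Jacobian tends to $2\det(\{z^2\},\{\mu z\})$. This is nonzero because $z,\mu z,z^2$ are generically independent in the last three components. Thus $\rho,b$ are algebraic functions of $y,y_x$, and (3.6) gives $a$. The fifth modified Zakharov–Ito system is

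$$y_t=-2q\,y_x+4\left\{\mu^{-1}\left(z_x+\frac{a_x+\rho_xz}{\rho}\right)\right\}. \tag{3.7}$$

**Remark.** If $q+r\mu$ is replaced by $\sum_{k<N}q_k\mu^k$, as in the hierarchies of [9], the same calculation gives an $N$-component modification with $2N+1$ parameters. Write $\phi=\sum_{k<N}a_k\mu^k+\rho z$ with $z=(0,\dots,0,1,y_1,\dots,y_N)$. Then $y_x$ does not contain $a_0$. It determines $\rho,a_1,\dots,a_{N-1}$, since $z,\mu z,\dots,\mu^{N-1}z,z^2$ are independent. Finally $\rho_x$ determines $a_0$.

### 3.3 The Jaulent–Miodek system

The cases $n\le5$ are covered by subsection 3.2. The fifth modified system is

$$y_t=2r\,y_x+4\left\{\mu\left(z_x+\frac{b_x\mu+\rho_xz}{\rho}\right)\right\}. \tag{3.8}$$

Now let $n\ge6$. With $p=\phi+\zeta$ and $\lambda=2\zeta$, equation (3.4) becomes $Dp=\lambda p-\frac12r\lambda-p^2-q$. Let $X$ be the class of $p$ modulo the affine maps $p\mapsto\alpha p+\beta$. Every representative of $X$ satisfies an equation

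$$Dp\equiv\lambda p+u\lambda+vp^2\mod\langle1,p\rangle . \tag{3.9}$$

Conversely, a solution of (3.9) with $v\ne0$ has exactly one representative for which $v=-1$ and the suppressed coefficient of $p$ vanishes. It is found by a scaling and a shift, without integration, and it gives back $\phi,q,r$. So $X$ is a state of dimension $n-2$.

The distributions $G$ and $G_1$ lift to $\langle1,p,\lambda,p^2\rangle$ and

$$V=\langle1,p,p^2,\lambda,\lambda p\rangle .$$

The state is regular, because $[\lambda,\lambda p]=\lambda^2\notin V$. Its special feature is that $f=\lambda p=\frac12[\lambda,p^2]$ belongs to $G_1$.

Let $n=6$, and let $\vartheta=\sum\xi_j\,dp_j$ be a nonzero form annihilating $V$. Then $\vartheta(DX)=0$. On the three-dimensional distribution $G_1$, the form $d\vartheta$ is nonzero and vanishes on $G$. Its kernel is therefore a line $\langle W\rangle\subset G$, and $\vartheta\wedge d\vartheta\neq0$.

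Darboux coordinates for $\vartheta$ come from Sklyanin's separation of variables for the Gaudin model [13]. Put

$$\Pi(\ell)=\prod_{j=1}^6(\ell-\lambda_j),\qquad L_k(\ell)=\Pi(\ell)\sum_{j=1}^6\frac{\xi_jp_j^k}{\ell-\lambda_j}\quad(k=0,1,2).$$

By Lemma 2.1, all $\xi_j\ne0$, $\deg L_0=3$, $\deg L_1\le3$ and $\deg L_2=4$. The polynomial $L_1^2-L_0L_2$ has degree seven and vanishes at each $\lambda_j$. We scale $\vartheta$ and define $y_1$ by

$$L_1^2-L_0L_2=(\ell-y_1)\,\Pi(\ell). \tag{3.10}$$

Let $\gamma_1,\gamma_2,\gamma_3$ be the roots of $L_0$. Like $y_1$, they are invariant under the affine maps. Generically $L_1(\gamma_k)\ne0$, since otherwise $L_1/L_0$ would have degree at most two and would interpolate the six generic values $p_j$.

Using $\sum\xi_jp_j=0$ and $\xi_j=L_0(\lambda_j)/\Pi'(\lambda_j)$, we find

$$\vartheta=-\sum_j\xi_jp_j\,d\log\xi_j=-\sum_k\frac{L_1(\gamma_k)}{\Pi(\gamma_k)}\,d\gamma_k=y_3\,dy_1-dy_2,$$

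where

$$y_2=\sum_{k=1}^3\int^{\gamma_k}\frac{(\ell-y_1)\,d\ell}{\sqrt{(\ell-y_1)\Pi(\ell)}},\qquad y_3=-\frac12\sum_{k=1}^3\int^{\gamma_k}\frac{d\ell}{\sqrt{(\ell-y_1)\Pi(\ell)}} . \tag{3.11}$$

The lower limit is a generic constant, and the square root equals $L_1(\gamma_k)$ at $\gamma_k$.

Since $\vartheta\wedge d\vartheta\ne0$, the functions $y_1,y_2,y_3$ are independent first integrals of $W$. The relation $\vartheta(DX)=0$ says that $y_3=Dy_2/Dy_1$. By Lemma 2.2, **the pair $(y_1,y_2)$ in (3.10) and (3.11) is a six-point modification.**

This completes the existence part of Theorem 1.1.

## 4 Termination of the chains

Suppose that a modification exists, and put $y^{(k)}=D^ky_1$. The *order* of a function or tuple is the largest $k$ such that it depends on $y^{(k)}$, or $-\infty$ if there is none. Every state has order at least zero, because its derivatives express $y_1$. We use three facts.

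**(a)** If $F$ has order less than $\nu$, then $DF$ is affine in $y^{(\nu)}$, with coefficients of order less than $\nu$. This is the observation behind the ruled-manifold criterion of Sluis and Rouchon [14].

**(b)** If $X$ is a regular state of order $\nu$, then $\partial X/\partial y^{(\nu)}$ is parallel to a field $g\in G$ depending on $X$ alone (Proposition A.1). We call $g$ the *leading field*. Its first integrals have order less than $\nu$.

**(c)** Let $\Sigma$ be the quadric of binary quadratic forms with coefficients $A,B,C$ and $B^2-4AC=1$. The forms on a straight line in $\Sigma$ have a common linear factor. Indeed, the direction of the line has zero discriminant, so it is the square of a linear form. Orthogonality to this square means divisibility by that linear form.

The criterion of [14] settles the Zakharov–Ito case. It does not suffice for the other two, because $\Sigma$ is ruled (see [15] on this difficulty). For those we show that a state of order $\nu$ always produces a state of lower order, which is absurd. The transformations used are forms of the Toda-type shifts [16] and of the passage to the Heisenberg gauge [17].

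### 4.1 The Zakharov–Ito system

Let $n\ge6$ and use (3.6) for the first six components only. By Lemma 2.1, $z^2,\mu z,\mu^2$ form a basis modulo $\langle1,\mu,z\rangle$, and

$$\mu^{-1}\equiv\alpha z^2+2\beta\mu z+\gamma\mu^2,\qquad\alpha\ne0,$$

where $\alpha,\beta,\gamma$ are functions of $z$. After exchanging $y_1$ and $y_2$ if necessary, $z$ has some order $\nu-1\ge0$. By (a), the functions

$$\rho-\alpha/\rho,\qquad b-\beta/\rho,\qquad (b^2-\gamma)/\rho$$

are affine in $y^{(\nu)}$, and not all of them are constant in it.

If the first is constant, so is $\rho$. Then $b$ and $b^2$ are both affine, so all three are constant. Hence the first is not constant, and as $y^{(\nu)}$ varies,

$$b=k_0+k_1\rho+(\beta-k_1\alpha)/\rho,\qquad b^2=\gamma+l_0\rho+l_1(\rho^2-\alpha)$$

with constant $k_i,l_i$. Comparing powers of $\rho$ gives $k_1=\beta/\alpha$, $l_1=k_1^2$ and $k_0^2=\gamma-\beta^2/\alpha$. Thus

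$$(b-\beta\rho/\alpha)^2=\gamma-\beta^2/\alpha$$

on an open set. This contradicts the independence of $z,\rho,b$.

### 4.2 The Jaulent–Miodek system

Let $n\ge7$, and let $X$ be any state of the form (3.9), of order $\nu$. Put $g_1=\lambda$, $g_2=p^2$ and $f=\lambda p$.

**The leading field is $g_1$ or $g_2$.** Otherwise it lifts to $g=\lambda+wp^2$ with a nonzero function $w(p)$. We apply Proposition A.1(ii). By the remark following it, we may compute on $\mathbb C^n$ modulo the involutive distribution $\langle g,1,p\rangle$. With a prime denoting $[g,\cdot\,]$,

$$g_2'=2f-(g_2w)g_2,$$

$$f'\equiv\lambda^2-w\lambda p^2,\qquad f''\equiv-4w\lambda^2p-(gw)\lambda p^2\mod V .$$

The first formula gives $M_{12}=2$ and $M_{11}=-g_2w$. The proposition therefore yields

$$f''\equiv(g_2w)f' \mod V. \tag{4.1}$$

For $n\ge8$, the vectors $\lambda^2,\lambda p^2,\lambda^2p$ are independent modulo $V$. So (4.1) forces $w=0$, a contradiction.

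For $n=7$, write $\lambda^2p\equiv a\lambda^2+b\lambda p^2 \bmod V$, with rational functions $a,b$. Then (4.1) gives

$$g_1w=-4bw,\qquad g_2w=-4aw .$$

Put $\Delta=\det(1,p,p^2,\lambda,\lambda p,\lambda^2,\lambda p^2)$. For any field $Y$, the function $Y\log\Delta$ is $\operatorname{div}Y$ plus the trace of $[Y,\cdot\,]$ in this frame. Hence

$$g_1\log\Delta=2b,\qquad g_2\log\Delta=2\sum p_j-2a .$$

So $\chi=-\frac14\log w-\frac12\log\Delta$ satisfies $g_1\chi=0$ and $g_2\chi=2a-\sum p_j$. Applying the identity $(\operatorname{ad}g_1)^3g_2=0$ to $\chi$ gives $g_1^3a=0$. This rational identity makes $a$ a polynomial in $\epsilon$ on every line $p+\epsilon\lambda$ not contained in $\{\Delta=0\}$.

Now choose $p$ with $p_j^2=\lambda_j$ for $j\le6$ and $p_7^2\ne\lambda_7$. Consider the seven columns of $\Delta$ together with $\lambda^2p$. In the first six components they span $1,p,\dots,p^5$, while $\lambda-p^2$ is nonzero only in the seventh. They thus have rank seven, and their only relation is

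$$(\lambda-\lambda_7)(\lambda-p^2)=0 .$$

It contains $\lambda^2$ and $\lambda p^2$ but not $\lambda^2p$. By Cramer's rule, $\Delta$ vanishes at this point while the polynomials $a\Delta$ and $b\Delta=\frac12g_1\Delta$ do not. So $a(p+\epsilon\lambda)$ has a pole at $\epsilon=0$, a contradiction.

**Descent.** Direct substitution shows that each of

$$\tilde p=p+\lambda/v,\qquad \tilde p=1/(p+u) \tag{4.2}$$

takes (3.9) to an equation of the same form with $\lambda$ replaced by $-\lambda$. In the first case $\tilde v=v$, and in the second $\tilde u=0$. Both maps are well defined on affine classes and are involutions. In each case, therefore, the class $\tilde X$ of $\tilde p$ is again a state.

Suppose that the leading field is $g_1$. Choose the representative $p=z+b\lambda$ with $z_1=z_2=0$ and $z_3=1$. By (b), $z$ has order less than $\nu$, so $b$ has order $\nu$. Equation (3.9) gives

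$$Dz\equiv v(z+b\lambda)(z+\tilde b\lambda)\mod\langle1,\lambda,z\rangle,\qquad\tilde b=b+1/v .$$

Suppose instead that it is $g_2$. Choose $p=1/(z-b)$ with $z_1,z_2,z_3$ fixed distinct constants. Again $z$ has order less than $\nu$ and $b$ has order $\nu$. This time

$$Dz\equiv-\lambda u(z-b)(z-\tilde b)\mod\langle1,z,z^2\rangle,\qquad\tilde b=b-1/u .$$

In both cases the quadratic form on the right belongs to $\Sigma$. By Lemma 2.1 and (a), its coefficients are affine in $y^{(\nu)}$. By (c), one of its factors is independent of $y^{(\nu)}$, so $\tilde b$ has order less than $\nu$.

The corresponding state $\tilde X$ from (4.2) is the class of $z+\tilde b\lambda$ or of $1/(z-\tilde b)$. It has order less than $\nu$. Repeating the argument gives a state of negative order, so no modification exists for $n\ge7$.

### 4.3 The NLS system

Let $n\ge5$. A system (3.1) provides two states: $p$, and the pair $(z,v)$ of (3.2), whose inputs are $b$ and $Dv$. We check that both satisfy the hypotheses of Proposition B.1, and identify the two directions in $G$ that project to straight lines in $\Sigma$.

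**The state $p$.** Here $G_1=\langle1,p,p^2\rangle$ is involutive. Its leaves are parametrized by $p=\rho(s-b_1)/(s-b_2)$, where the vector $s$ has three fixed components and labels the leaf. We have

$$Ds\equiv\lambda S\mod\langle1,s,s^2\rangle,\qquad S=\frac{(s-b_1)(s-b_2)}{b_1-b_2}=As^2+Bs+C\in\Sigma .$$

On a leaf, $G$ is the kernel of

$$\omega=\frac{d\rho}{\rho}+\frac{db_1+db_2}{b_1-b_2},\qquad d\omega=\frac{dB\wedge dA}{A}.$$

The fields $g_1=1$ and $g_2=p^2$ fix $b_2$ and $b_1$ respectively, so they are the two directions. They are exchanged by $p\mapsto1/p$, which preserves the form of (3.1) with $\lambda\mapsto-\lambda$.

**The state $(z,v)$.** Here $G=\langle\hat\lambda+2vz,\partial_v\rangle$, and $G_1=\langle\hat\lambda,z,\partial_v\rangle$ is involutive. Write $z=\rho s+\beta\hat\lambda$ with $s_1=s_2=0$ and $s_3=1$. Then

$$Ds\equiv S\mod\langle1,\lambda,s\rangle,\qquad S=\rho^{-1}z(vz+\hat\lambda)=As^2+Bs\hat\lambda+C\hat\lambda^2\in\Sigma ,$$

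with $A=v\rho$ and $B=1+2v\beta$. On a leaf, $G$ is the kernel of $\omega=B\,d\rho/\rho-2v\,d\beta$, and again $d\omega=dB\wedge dA/A$.

The field $\partial_v$ fixes the factor $z$, so it is one of the two directions. The involution

$$\tilde p=v^2p+\lambda v+Dv,\qquad\tilde v=1/v,\qquad\tilde\lambda=-\lambda$$

preserves the form of (3.1). It acts on the state as a point transformation, with $\tilde z=v(vz+\hat\lambda)$. It exchanges the two factors of $S$, and hence the two directions.

**The linear map $S\mapsto Ds$.** For $n\ge6$ it is injective for both states, by Lemma 2.1. For $n=5$ it has rank two, and one example suffices to show that its kernel generically has nonzero discriminant.

- For the first state, choose $p$ with $p+1/p=\lambda$. The six relevant monomials span $p^{-1},\dots,p^3$, so the rank is two. The kernel is the form with roots $p=0,\infty$.
- For the second, choose $p=1/(\lambda-\epsilon)$ with $\epsilon\ne\lambda_j$. The monomials span $p^{-2},\dots,p^2$, and the kernel is spanned by $\hat\lambda z$.

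**Descent.** Let either state have order $\nu$. By Proposition B.1, and after applying the relevant involution if necessary, its leading field is $1$ or $\partial_v$. In both cases $z$ has order less than $\nu$.

The vectors $\hat\lambda,z,z^2$ are independent. So (3.2) and (a) show that $b$, $v$ and $vb$ are all affine in $y^{(\nu)}$. Hence $b$ or $v$ has order less than $\nu$, and so does one of the states $p=z+b$ and $(z,v)$. Repetition gives a contradiction.

This completes the proof of Theorem 1.1. ∎

## 5 Concluding remarks

Introducing the eigenfunctions simultaneously removes the search for ultralocal gauges. It also makes the length of the chain a property of the spectral problem alone. The lengths are $4$, $5$ and $6$ for the three systems considered, for every admissible choice of distinct spectral values.

The two energy-dependent Schrödinger problems behave alike for five steps. The sixth Jaulent–Miodek step comes from the identity $\lambda p=\frac12[\lambda,p^2]$.

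Our results are local and complex analytic. For the last NLS and Jaulent–Miodek steps, the modified variables are explicit, but the Miura map is obtained by local inversion. The theorem does not cover repeated spectral values, additional potentials, or changes of $x$ and $t$. We have not determined the corresponding lengths for larger Lax matrices or for lattices.

## Appendix A. The leading field

Assume that a modification exists, and define orders as in section 4.

**Proposition A.1.** *Let $X$ be a regular state of order $\nu$.*

*(i) The vector $\partial X/\partial y^{(\nu)}$ is parallel to a field $g(X)\in G$. If $G=\langle g,g_2\rangle$ and $DX=f+ug+cg_2$, then $c$ has order at most $\nu$ and is independent of $X$.*

*(ii) Let a prime denote $[g,\cdot\,]$, and suppose that $g,g_2,g_2',f'$ are independent. Then*

$$g_2''\equiv M_{11}g_2'+M_{12}f',\qquad f''\equiv M_{21}g_2'+M_{22}f'\mod G,$$

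*and the coefficients satisfy*

$$2\,g(M_{12})=(M_{11}+M_{22})M_{12}. \tag{A.1}$$

**Remark.** Condition (A.1) does not depend on the frame. Adding multiples of $g$ to $f$ or $g_2$ has no effect. The remaining changes act as follows, and each preserves (A.1).

| Change | $M_{12}$ becomes | $M_{11}+M_{22}$ becomes |
|---|---|---|
| $g\mapsto\chi g$ | $\chi M_{12}$ | $\chi(M_{11}+M_{22})+2g\chi$ |
| $g_2\mapsto\chi g_2$ | $\chi M_{12}$ | $M_{11}+M_{22}+2g\log\chi$ |
| $f\mapsto f+\chi g_2$ | $M_{12}$ | $M_{11}+M_{22}$ |

**Proof.** Let $\mathcal A$ be the algebra of functions of order at most $\nu$. Differentiating (2.1) in $y^{(\nu+1)}$ shows that $\partial X/\partial y^{(\nu)}\in G$. After exchanging $g_1$ and $g_2$ if necessary,

$$\partial X/\partial y^{(\nu)}=\alpha(g_1+wg_2),\qquad\alpha\ne0 .$$

The functions $\alpha$, $w$, $u-\alpha y^{(\nu+1)}$ and $c=v-wu$ all belong to $\mathcal A$. Hence the derivations

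$$\delta=\alpha^{-1}\partial/\partial y^{(\nu)},\qquad\nabla=D-u\delta$$

preserve $\mathcal A$. They satisfy $\delta X=g_w:=g_1+wg_2$ and $\nabla X=f_c:=f+cg_2$.

Modulo $\delta$, the commutator $\eta=[\delta,\nabla]$ equals $\alpha^{-1}\partial/\partial y^{(\nu-1)}$, or zero if $\nu=0$. Therefore

$$[\delta,\eta]\in\langle\delta,\eta\rangle. \tag{A.2}$$

Taking brackets at fixed $w$ and $c$, we have $\eta X=[g_w,f_c]+(\delta c-\nabla w)g_2$. Applying (A.2) to $X$ gives

$$[g_w,[g_w,f_c]]+(\delta w)[g_2,f]+(2\delta c-\nabla w)[g_1,g_2]\in G+\langle[g_w,f_c]\rangle .$$

To prove (i), suppose that $w$ is not a function of $X$. By regularity, $[g_w,f]\in G_1$ for at most one value of $w$ at each point. So $g_1,g_2,[g_1,g_2],[g_w,f_c]$ are generically independent, and

$$2\delta c-\nabla w=K_1(X,w,c)\,\delta w+K_0(X,w,c) \tag{A.3}$$

for some functions $K_0,K_1$. There are two cases.

*Case 1: $c$ is not a function of $(X,w)$.* Use $u_k=D^ku$ as coordinates in place of $y^{(\nu+1+k)}$, and put $\partial_k=\partial/\partial u_k$. Introduce the following elements of $\mathcal A$:

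$$\pi=\delta w,\qquad\varepsilon=\nabla w,\qquad\sigma=\delta c+\nabla w,\qquad\tau=\nabla c .$$

The functions $c_k=D^kv-wu_k$ satisfy $c_0=c$ and $c_{k+1}=Dc_k+u_kDw$. It follows that

$$Dw=\varepsilon+\pi u,\qquad c_1=\tau+\sigma u+\pi u^2,$$

and, by induction,

$$\partial_jc_k=0\quad(j\ge k),\qquad\partial_{k-1}c_k=\sigma+2\pi u+(k-1)Dw\quad(k\ge1).$$

Let $m$ be the least integer such that $w$ is a function of $X$ and of $D^ku,D^kv$ with $k\le m$. Since $X,w,c,u$ are independent, $m\ge1$. Consider

$$\mathcal B=(X,w,u_0,\dots,u_m,c_0,\dots,c_{m-1}).$$

Without $u_m$, these functions are independent by the minimality of $m$, and they are annihilated by $\partial_m$. So all of $\mathcal B$ is independent. By counting, $\mathcal B$ is a coordinate system equivalent to $(X,D^ku,D^kv)_{k\le m}$. In particular, $c_m$ is a function of $\mathcal B$ and $Dw$ is not.

Applying $\partial_{m-1}$ to $c_m$ shows that

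$$\Theta=\sigma+2\pi u+(m-1)Dw$$

is also a function of $\mathcal B$. We claim that it is a function of $X,w,c,u,c_1$ alone.

Note that $\partial_k\Theta=0$ for $k\ge1$. Applying $\partial_m$ removes $u_m$, so $\Theta=\Psi(X,w,u_0,\dots,u_k,c_0,\dots,c_k)$ with $k=m-1$. If $k\ge1$, applying $\partial_k$ removes $u_k$. If $k\ge2$, applying $\partial_{k-1}$ gives

$$0=\Psi_{u_{k-1}}+\Psi_{c_k}\bigl(\Theta-(m-k)Dw\bigr).$$

This forces $\Psi_{c_k}=0$, since $Dw$ is not a function of $\mathcal B$. Lowering $k$ step by step proves the claim.

Let a bar denote the differential modulo $dX,dw,dc,du$. We have shown that

$$\bar\Theta=\bar\sigma+(m-1)\bar\varepsilon+(m+1)u\bar\pi\in\langle\bar c_1\rangle,\qquad\bar\varepsilon+u\bar\pi\notin\langle\bar c_1\rangle , \tag{A.4}$$

where $\bar c_1=\bar\tau+u\bar\sigma+u^2\bar\pi$. The forms $\bar\pi,\bar\varepsilon,\bar\sigma,\bar\tau$ do not depend on $u$. Also, (A.3) gives $2\bar\sigma-3\bar\varepsilon=K_1\bar\pi$.

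If $\bar\pi=0$, then $\bar\Theta=(m+\frac12)\bar\varepsilon$, contradicting (A.4).

If $\bar\pi\ne0$, the coefficient of $u^2$ in $\bar\Theta\wedge\bar c_1=0$ gives

$$\bar\pi\wedge\bigl(m\bar\sigma-(m-1)\bar\varepsilon\bigr)=0 .$$

Together with $\bar\pi\wedge(2\bar\sigma-3\bar\varepsilon)=0$, this is a linear system with determinant $-(m+2)$. So $\bar\sigma$ and $\bar\varepsilon$ are parallel to $\bar\pi$. The coefficient of $u$ then shows that $\bar\tau$ is too. Hence $\langle\bar c_1\rangle=\langle\bar\pi\rangle$, again contradicting (A.4). Case 1 is thus impossible for every regular state.

*Case 2: $c=c(X,w)$.* The equation $v=wu+c(X,w)$ can be solved for $w$, because $u+c_w\ne0$. So $X^+=(X,w)$ is a state of order $\nu$, with inputs $u$ and $Dw$. Its drift is $f_c$ and its input fields are $g_w$ and $\partial_w$. It is regular, since $G_1^+=\langle g_1,g_2,\partial_w\rangle$ does not contain $[g_w,f_c]$.

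For $X^+$, the role of $w$ is played by $\delta w$. If $\delta w$ were a function of $X^+$, then $\delta c$ would be one, and by (A.3) so would $\nabla w$. The input $Dw=\nabla w+u\,\delta w$ would then be a function of $X^+$ and $u$, which is impossible.

So $X^+$ again falls under Case 2. By induction, $X,w,\delta w,\delta^2w,\dots$ are all independent. But they depend only on the finitely many variables $D^ky_a$ that occur in $X$. This contradiction shows that $w=w(X)$. Then $c=v-w(X)u$ is independent of $X$, and (i) follows.

For (ii), use the frame $(g,g_2)$, in which $w=0$. By (A.2), there is a function $\kappa$ with

$$f''+cg_2''+2(\delta c)g_2'+(\delta^2c)g_2\equiv\kappa\bigl(f'+cg_2'+(\delta c)g_2\bigr)\mod g .$$

Since $c$ is independent of $X$, both $f''$ and $g_2''$ have the stated form. The coefficients of $f'$ and $g_2'$ give

$$\kappa=M_{22}+cM_{12},\qquad\delta c=\Gamma(X,c):=\tfrac12\bigl(M_{12}c^2+(M_{22}-M_{11})c-M_{21}\bigr).$$

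The coefficient of $g_2$ says that

$$\delta^2c-\kappa\,\delta c=g\Gamma-\tfrac12(M_{11}+M_{22})\Gamma$$

is affine in $c$. The vanishing of its $c^2$ term is (A.1). ∎

## Appendix B. States fibred over the quadric

We continue to assume that a modification exists.

**Proposition B.1.** *Let $X$ be a state for which $G_1$ is involutive of rank three, and let $s$ be a complete set of first integrals of $G_1$. Suppose that there is a map $S(X)\in\Sigma$ with the following properties.*

1. *On each leaf, $G=\ker\omega$ for a form $\omega$ with $d\omega=dB\wedge dA/A$.*
2. *$Ds$ is linear in $S$, with coefficients depending on $s$. This linear map is either injective, or has rank two and a kernel of nonzero discriminant.*

*Then $X$ is regular, and $S$ maps the integral curves of the leading field to straight lines.*

**Remark.** Since $G_1\neq G$, the form $\omega$ is a contact form on each leaf. So $S$ maps $G$ isomorphically onto the tangent plane of $\Sigma$, and exactly two directions in $G$ correspond to straight lines.

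**Proof.** The function $fs=Ds$ is not constant along $G$, so $[f,G]\not\subset G_1$ and $X$ is regular. Let $\nu$ be its order and $g$ its leading field. By (a) and (b), $Ds$ is affine in $y^{(\nu)}$. This settles the injective case.

In the other case, fix a leaf. Choose linear coordinates $T,T_2,T_3$ on the space of forms such that $T,T_2$ are independent components of $Ds$, $gT\ne0$, and $\Sigma$ is given by

$$T_3^2=P:=1-P_2(T,T_2),$$

with $P_2$ a nondegenerate quadratic form. Up to a constant factor, $dB\wedge dA/A$ is the Poincaré residue of a constant volume form along $\Sigma$. After rescaling $\omega$ by a constant, we therefore have

$$d\omega=P^{-1/2}\,dT\wedge dT_2 .$$

Take coordinates $(Z_1,Z_2,T)$ on the leaf, where $Z=(Z_1,Z_2)$ consists of first integrals of $g$. When only $y^{(\nu)}$ varies, $X$ follows an integral curve of $g$, and $T$, $T_2$ and $DZ=fZ+c\,g_2Z$ are affine in $y^{(\nu)}$. Hence

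$$T_2=\alpha(Z)+\beta(Z)T,$$

and $DZ$ is affine in $T$ along such a variation.

Since $c$ is independent of $X$, we can start two such variations at the same $X$ with different values of $c$. They follow the same integral curve. Subtracting, we see that a nonzero multiple of $g_2Z$ is affine in $T$ along it. As $\omega$ annihilates $g$ and $g_2$, this means

$$\omega=J(Z,T)\,(\theta_0+T\theta_1),$$

where $\theta_0,\theta_1$ are forms in $Z$ alone. They are independent because $\omega$ is a contact form.

Write $d\alpha=a_0\theta_0+a_1\theta_1$ and $d\beta=b_0\theta_0+b_1\theta_1$. Contracting $d\omega$ with $\partial_T$ gives

$$J_T=P^{-1/2}(a_0+b_0T),\qquad (TJ)_T=P^{-1/2}(a_1+b_1T).$$

Thus $J=P^{-1/2}H$ with $H=a_1+b_1T-T(a_0+b_0T)\not\equiv0$, and

$$H_T-\frac{HP_T}{2P}=a_0+b_0T. \tag{B.1}$$

On each curve, $P$ is a polynomial in $T$ of degree $k\le2$. The leading terms of (B.1) at infinity give $(3-k/2)b_0=0$. So $b_0=0$ and $\deg H\le1$. Moreover, (B.1) requires $H$ to vanish at every root of $P$. Hence $P$ cannot have two distinct roots.

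Suppose that $k=1$ on an open set of curves. Then $P_2(1,\beta)=0$, so $\beta$ is constant and $b_1=0$. It follows that $H=-a_0(T-T_0)$, where $T_0$ is the root of $P$. Equation (B.1) becomes $-a_0/2=a_0$, contradicting $H\not\equiv0$.

Therefore $P$ is the square of an affine function of $T$. Then $T_3$ is affine in $T$, and $S$ moves along a straight line. ∎
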